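# Endomorphisms of locally covariant quantum field theories without accidental-symmetry or phase-space hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fewster proved that a locally covariant quantum field theory has no proper endomorphisms and has a compact gauge group. Besides standard axioms, he assumed energy compactness, twisted duality, implementability of the relative Cauchy evolution, and the absence of accidental symmetries. We prove both conclusions without the last three hypotheses, for the vacuum-preserving endomorphisms of a canonical completion of the theory by local von Neumann algebras. With a mass gap, energy compactness can be replaced by a continuity property of the relative Cauchy evolution, which we show implies the split property. A counterexample shows that the completion is necessary. It also shows that the absence of accidental symmetries does not follow from Fewster's other axioms.

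## 1. Setting and known results

We use the framework of [BFV, F1] in dimension $n\ge2$. A *region* of a globally hyperbolic spacetime $M$ is a nonempty open causally convex set with finitely many components. It is a spacetime in its own right. We write $O\Subset M$ for a relatively compact region, and $M_0$ for Minkowski space.

A *theory* $X=\langle F,\gamma,S\rangle$ consists of:

- a functor $F$ from spacetimes to unital $C^*$-algebras with injective morphisms;
- a natural involution $\gamma$, the Bose/Fermi grading;
- nonempty convex sets $S(M)$ of states, closed under operations $\varphi\mapsto\varphi(B^*\cdot B)/\varphi(B^*B)$ and under pull-back by $\gamma$ and by the maps $F(\psi)$.

Let $F(M;O)$ be the image of $F(O)$ in $F(M)$. An *endomorphism* of $X$ is a natural transformation $\eta:F\to F$ commuting with $\gamma$ and satisfying $\eta_M^*S(M)\subset S(M)$. The monoid $\operatorname{End}X$ carries the natural weak topology, generated by the functions $\eta\mapsto\varphi(\eta_MA)$ with $\varphi\in S(M)$.

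The hypotheses of [F1, §4] are as follows.

1. The theory obeys:
   - *twisted locality:* algebras of causally disjoint regions graded-commute;
   - *time-slice:* Cauchy morphisms induce isomorphisms of algebras and of state spaces;
   - *additivity:* $F(M)$ is generated by the algebras of its truncated multi-diamonds, which are relatively compact regions whose Cauchy surfaces are finite disjoint unions of balls;
   - *local quasi-equivalence:* the GNS representations of states in $S(M)$ are quasi-equivalent on $F(M;O)$ for $O\Subset M$.
2. $S(M_0)$ contains exactly one Poincaré-invariant state $\omega$.
3. Its GNS representation $(\mathcal H,\pi,\Omega)$ is faithful, irreducible and separable. Put $\mathfrak M(O)=\pi(F(M_0;O))''$.
4. The Poincaré group is implemented by a strongly continuous representation $U$ that fixes $\Omega$ and obeys the spectrum condition. Write $U(t)=e^{itH}$ for time translations.
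5. $\Omega$ is cyclic for every $\mathfrak M(O)$.
6. *Energy compactness.* For some $O\Subset M_0$ and $\beta>0$, the set $\mathcal N=\{e^{-\beta H}W\Omega:W\in\mathfrak M(O),\ W^*W=1\}$ is relatively compact.
7. *Twisted duality* holds for the von Neumann algebras of a family of diamonds. For connected $O\Subset M_0$, the members of this family contained in $O$ generate $F(M_0;O)$ as a $C^*$-algebra.
8. Each relative Cauchy evolution $\operatorname{rce}[h]$ of $M_0$ is implemented by a unitary $V(h)$ with $\langle\Omega,V(h)\Omega\rangle\ne0$.
9. *No accidental symmetries.* Every element of $G_{\rm rce}$ implements an automorphism of $X$.

Here $G_{\max}$ is the group of unitaries that fix $\Omega$, commute with $U$, and normalize $\mathfrak M(O)$ for every connected $O\Subset M_0$. Its subgroup $G_{\rm rce}$ consists of the elements commuting with all $V(h)$.

To our knowledge, the best previous general result is the following.

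**Theorem 0** ([F1, Theorem 4.6]). *Under (1)–(9), $\operatorname{End}X=\operatorname{Aut}X\cong G_{\rm rce}$, and this group is compact.*

In that proof, hypothesis (9) supplies the inverse of an endomorphism. Deriving (9) from the other axioms is posed as an open problem in [F1].

There are related results on the split property. In Minkowski space it implies compactness of the internal symmetry group [DL] and gives local implementers of symmetries [BDL]. It follows from nuclearity [BW, BDF] and can be transported to curved spacetimes [F2]. Without phase-space assumptions, it holds for diffeomorphism-covariant nets on the circle, but can fail for two-dimensional conformal nets [MTW].

## 2. New results

**Throughout, $X$ obeys (1)–(5).** We consider two alternatives to (6).

**(S)** For some causally disjoint $O_1,O_2\Subset M_0$, the algebra $\mathfrak M(O_1)\vee\mathfrak M(O_2)$ has a faithful normal state $\varphi$ with
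$$\varphi(AB)=\omega(A)\omega(B),\qquad A\in\mathfrak M(O_1),\ B\in\mathfrak M(O_2).$$

This is the split property for one pair of regions. In the Bose case it gives a type I factor between $\mathfrak M(O_1)$ and $\mathfrak M(O_2)'$ [Bu].

For the second alternative, let $d=n-1$. For $v\in C_c^\infty(\mathbb R^n;\mathbb R^d)$, let $\operatorname{rce}[v]$ be the relative Cauchy evolution for the perturbed metric
$$g_v=dt^2-|dx+v\,dt|^2 .$$

**(G)** There is a mass gap: $H\ge m>0$ on $\Omega^\perp$. Moreover, there are $\kappa>0$ and a neighbourhood $\mathcal U$ of $0$ in the Schwartz topology such that, for each compactly supported $v\in\mathcal U$, the automorphism $\operatorname{rce}[v]$ is implemented by a unitary $V$ with $|\langle\Omega,V\Omega\rangle|\ge\kappa$.

The second part of (G) is a uniform version of (8) for small perturbations. Since $\omega$ is pure, it holds whenever $v\mapsto\omega\circ\operatorname{rce}[v]$ is norm continuous at $0$ for the Schwartz topology. Section 7 verifies (G) for massive free scalar fields.

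### The completions

Let $\pi_M=\bigoplus_{\varphi\in S(M)}\pi_\varphi$, and put $N(M;O)=\pi_M(F(M;O))''$ for $O\Subset M$. Let $F^w(M)$ be the $C^*$-algebra generated by all $N(M;O)$.

A *transport map* is a composite of maps $F(\psi)$ and of inverses of such maps with $\psi$ Cauchy. A *cell* of $M$ is a subalgebra $\nu(F(E;O))$, where $E$ is a region of $M_0$, $O\Subset E$, and $\nu:F(E)\to F(M)$ is a transport map. Let $\bar F(M)$ be the $C^*$-algebra generated by the weak closures of the cells in $\pi_M$.

Section 5 shows that $\bar F$ and $F^w$ are functors with the time-slice property, and that
$$\pi_M(F(M))\subset\bar F(M)\subset F^w(M).$$
On $M_0$, both give the usual quasi-local algebra of the net $\mathfrak M$.

An endomorphism $\zeta$ of either functor is a natural family of injective unital $*$-endomorphisms. It is *vacuum-preserving* if $\omega\circ\zeta_{M_0}=\omega$. In that case
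$$\rho(\zeta)A\Omega=\zeta_{M_0}(A)\Omega$$
defines an isometry $\rho(\zeta)$ of $\mathcal H$. We use the topology of pointwise weak operator convergence on these endomorphisms.

**Theorem 1.** *Assume any one of (6), (S), (G).*

*(a) Every vacuum-preserving endomorphism of $\bar F$ is an automorphism. These automorphisms form a compact group $G(X)$, and $\rho$ is a topological isomorphism of $G(X)$ onto a closed subgroup of $G_{\max}$.*

*(b) Every vacuum-preserving endomorphism of $F^w$ that is normal on each $N(M;O)$ maps each $N(M;O)$ onto itself. In particular, it is an automorphism.*

*(c) Every endomorphism of $X$ extends to an automorphism of every local von Neumann algebra $N(M;O)$, in every spacetime. Extension embeds $\operatorname{End}X$ in $G(X)$ as a topological monoid.*

*(d) If this submonoid is closed, then $\operatorname{End}X=\operatorname{Aut}X$ is a compact group. Under (8) and (9) it is closed and isomorphic to $G_{\rm rce}$.*

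Parts (a)–(c) do not assume (7), (8) or (9). Part (d) contains Theorem 0 and removes twisted duality from it. The case (G) rests on the following result.

**Theorem 2.** *Condition (G) implies (S) for every pair of double cones whose bases are balls in $\{t=0\}$ with disjoint closures.*

The passage to weak closures in Theorem 1 cannot be avoided.

**Theorem 3.** *In dimension $n=4$ there is a theory obeying (1)–(8) and (G) that has a non-surjective endomorphism and a noncompact automorphism group. In particular, (9) does not follow from (1)–(8).*

Theorem 3 also corrects the second assertion of [F1, Proposition 4.2], which states that $\operatorname{Aut}X$ is compact under (1)–(6). The image of $\operatorname{Aut}X$ in $G_{\max}$ need not be closed. Theorem 0 is unaffected.

We do not identify $G(X)$ with $G_{\rm rce}$ in the absence of (9). Without a mass gap, we still need (6) or (S).

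We use two standard consequences of the axioms. The grading is implemented by a unitary $\Gamma$ fixing $\Omega$. By (5) and twisted locality, $\Omega$ is separating for $\mathfrak M(O)$ whenever $O\Subset M_0$.

## 3. A mass gap implies splitting

We use metric perturbations to carry one double cone to infinity in small steps, while leaving the other fixed. The number of steps per unit distance grows polynomially. The gap makes the change of state in each step decay faster than any power of the distance.

The metrics are of the type introduced by Alcubierre [A]. The use of time averaging against a gap is familiar from [KRS] and [HW].

### 3.1 Moving one double cone

Let $M_v=(\mathbb R^n,g_v)$. The coordinate $t$ is a time function, and causal curves have bounded coordinate speed. Hence the level sets of $t$ are Cauchy surfaces.

If $v$ is supported in $|t|<\sigma$, each half-space $\{\pm t>\sigma\}$ embeds by a Cauchy morphism in both $M_0$ and $M_v$. This gives isomorphisms $\tau^\pm:F(M_0)\to F(M_v)$, and
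$$\operatorname{rce}[v]=(\tau^-)^{-1}\tau^+$$
(see [FV, §3]).

For a ball $B\subset\mathbb R^d$ with centre $c$ and radius $R$, let $B^a$ be the concentric ball of radius $R+a$. Put $D(B)=\{|t|+|x-c|<R\}$. Write $\alpha_x$ for the action of spatial translation by $x$.

**Lemma 3.1.** *Let $B_1,B_2$ be balls at distance $10\ell>0$, let $e$ be a unit vector, and let $0<\varepsilon\le\ell/2$. Choose smooth functions $\chi:\mathbb R\to[0,1]$ and $b:\mathbb R^d\to[0,1]$ such that:*

- *$\chi=0$ near $(-\infty,-\ell/4]$ and $\chi=1$ near $[\ell/4,\infty)$;*
- *$b=1$ on $B_2^{4\ell}$ and $b=0$ outside $B_2^{5\ell}$.*

*Put $v=\varepsilon\chi'(t)b(x)e$. Then $\operatorname{rce}[v]$ is the identity on $F(M_0;D(B_1^\ell))$ and equals $\alpha_{\varepsilon e}$ on $F(M_0;D(B_2^\ell))$.*

*Proof.* Put $L=D(B_2^{3\ell})$, with inclusion $\iota:L\to M_0$, and let
$$\Psi(t,x)=(t,x-\varepsilon\chi(t)e).$$
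The metric $\Psi^*g_v$ is the Minkowski metric near $\overline L$. A future-directed causal curve for this metric can therefore leave $L$ only at $t>0$, and can enter $L$ only at $t<0$. So $L$ is causally convex for $\Psi^*g_v$, and $\psi=\Psi|_L:L\to M_v$ is a morphism.

Let $L^\pm=L\cap\{\pm t>\ell/4\}$. On $L^-$, the map $\psi$ is the inclusion. On $L^+$, it is translation by $-\varepsilon e$.

The double cone $D(B_2^{2\ell})$ lies in the Cauchy development of each slice $L\cap\{t=\pm\ell/2\}$. By the time-slice property, every $C\in F(L;D(B_2^{2\ell}))$ belongs to both $F(L;L^+)$ and $F(L;L^-)$. For $A=F(\iota)C$, this gives
$$\tau^-(A)=F(\psi)C=\tau^+(\alpha_{-\varepsilon e}A).$$
Thus $\operatorname{rce}[v]\,\alpha_{-\varepsilon e}A=A$. The second claim follows because $D(B_2^\ell)+\varepsilon e\subset D(B_2^{2\ell})$.

Since $v$ vanishes near $\overline{D(B_1^{3\ell})}$, the same argument with $\Psi=\mathrm{id}$ proves the first claim. ∎

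### 3.2 Proof of Theorem 2

Let $O_j=D(B_j)$, where the balls have distance $\delta>0$. Let $e$ be the unit vector pointing from the centre of $B_1$ to that of $B_2$. For $s\ge0$, put
$$\mathcal R_s=\mathfrak M(O_1)\vee\mathfrak M(O_2+se),\qquad \ell=\ell(s)=(\delta+s)/10.$$

**Step 1: implementers.** Apply Lemma 3.1 to $B_1$ and $B_2+se$. Use fixed profiles $\chi_0,b_0$, setting
$$\chi(t)=\chi_0(t/\ell),\qquad b(x)=b_0\big((|x-c_s|-R)/\ell\big),$$
where $c_s$ and $R$ are the centre and radius of $B_2+se$.

Each derivative of $v/\varepsilon$ is bounded uniformly in $s$, and its support lies within distance $O(1+s)$ of the origin. Every Schwartz seminorm of $v$ is therefore at most $\varepsilon$ times a polynomial in $s$.

Choose $c_0\in(0,\delta/20]$ and $k\ge0$ such that $v\in\mathcal U$ whenever
$$0<\varepsilon\le c_0(1+s)^{-k}.\tag{3.1}$$
Let $V$ be the unitary supplied by (G). Then $\theta=\operatorname{Ad}V$ maps $\mathcal R_s$ isomorphically onto $\mathcal R_{s+\varepsilon}$. It fixes the first generating algebra and translates the second.

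**Step 2: the change of state is small.** Lemma 3.1 applies to the double cones enlarged by $\ell$. These contain the time translates of $O_1$ and $O_2+se$ for $|t|\le\ell$. Consequently $U(t)VU(-t)$ implements the same map $\theta$ on $\mathcal R_s$ for all $|t|\le\ell$.

Fix a real $f\in C_c^\infty(-1,1)$ with integral $1$, and define
$$\hat f(\lambda)=\int f(u)e^{iu\lambda}\,du,\qquad q(\ell)=\sup_{\lambda\ge m\ell}|\hat f(\lambda)|.$$
The function $q$ decays faster than any power. The weak integral
$$W=\int f(u)\,U(\ell u)VU(-\ell u)\,du$$
satisfies $WY=\theta(Y)W$ for all $Y\in\mathcal R_s$.

Put $z=\langle\Omega,V\Omega\rangle$. Since $W\Omega=\hat f(\ell H)V\Omega$ and $W^*\Omega=\hat f(\ell H)V^*\Omega$, the gap gives
$$\|W\Omega-z\Omega\|\le q(\ell),\qquad\|W^*\Omega-\bar z\Omega\|\le q(\ell).$$
Insert these estimates in $\langle W^*\Omega,Y\Omega\rangle=\langle\Omega,\theta(Y)W\Omega\rangle$. As $|z|\ge\kappa$, we obtain
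$$|\omega(\theta(Y))-\omega(Y)|\le\frac{2q(\ell)}{\kappa}\|Y\|,\qquad Y\in\mathcal R_s.\tag{3.2}$$

**Step 3: a normal product state.** Divide each interval $[j,j+1]$ into $\lceil c_0^{-1}(2+j)^k\rceil$ equal parts. The resulting sequence $0=s_0<s_1<\cdots$ has steps satisfying (3.1). Composing the corresponding maps $\theta$ gives normal isomorphisms $\Theta_i:\mathcal R_0\to\mathcal R_{s_i}$ with
$$\Theta_i(AB)=A\,\alpha_{s_ie}(B),\qquad A\in\mathfrak M(O_1),\ B\in\mathfrak M(O_2).$$
By (3.2),
$$\sum_i\|\omega\circ\Theta_{i+1}-\omega\circ\Theta_i\|\le\frac2\kappa\sum_{j\ge0}\lceil c_0^{-1}(2+j)^k\rceil\,q\Big(\frac{\delta+j}{10}\Big)<\infty.$$
Hence $\omega\circ\Theta_i$ converges in norm to a normal state $\varphi$ on $\mathcal R_0$.

For homogeneous $B$, every weak limit point $B_\infty$ of $\alpha_{s_ie}(B)$ graded-commutes with all local algebras. If $B$ is even, irreducibility gives $B_\infty=\omega(B)1$. If $B$ is odd, $B_\infty\Gamma$ is both odd and scalar, so $B_\infty=0=\omega(B)1$. Therefore $\varphi(AB)=\omega(A)\omega(B)$.

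This property determines $\varphi$ among normal states, because the products $AB$ span a weakly dense $*$-subalgebra of $\mathcal R_0$.

**Step 4: faithfulness.** We use an analyticity argument of the kind introduced by Borchers [Bo]. Apply Steps 1–3 to $B_1^{\delta/3}$ and $B_2^{\delta/3}$. This gives a normal product state $\tilde\varphi$ on a larger algebra. Let $P\neq0$ be its support projection.

By uniqueness, $\tilde\varphi\circ\operatorname{Ad}U(t)$ restricts to $\varphi$ on $\mathcal R_0$ for $|t|<\delta/3$. If $p\in\mathcal R_0$ is a projection with $\varphi(p)=0$, it follows that
$$Pe^{itH}p=0\qquad(|t|<\delta/3).$$
The left side extends analytically to the upper half-plane, so it vanishes there. Letting $t\to i\infty$ gives $P|\Omega\rangle\langle\Omega|p=0$.

Both projections belong to a local algebra, for which $\Omega$ is separating. Thus $P\Omega\ne0$, so $p\Omega=0$, so $p=0$. ∎

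## 4. The vacuum sector

Let $\mathcal T$ be the monoid of isometries $T$ of $\mathcal H$ with the following properties:

- $T$ fixes $\Omega$ and commutes with $U$;
- for each $O\Subset M_0$, there is a unital $*$-endomorphism $\tau$ of $\mathfrak M(O)$ with $\tau(A)\Omega=TA\Omega$.

Because $\Omega$ is cyclic and separating, $\tau(A)$ is independent of $O$ and satisfies $\tau(A)T=TA$.

Let $G_0\subset G_{\max}$ be the subgroup that normalizes $\mathfrak M(O)$ for every $O\Subset M_0$, connected or not. Clearly $G_0\subset\mathcal T$.

**Proposition 4.1.** *Under (6) or (S), $\mathcal T=G_0$, and this group is strongly compact.*

*Proof.* We first show that if a net $T_i\in\mathcal T$ converges weakly to an operator $T_\infty$, then $T_\infty$ is an isometry.

*Case (6).* We have $T_ie^{-\beta H}W\Omega=e^{-\beta H}\tau_i(W)\Omega$, so $T_i\mathcal N\subset\mathcal N$. By relative compactness, $T_i\xi$ converges in norm for each $\xi\in\mathcal N$. Since $\mathcal N$ is total by (5), the convergence is strong.

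*Case (S).* We claim that if bounded nets $A_i\in\mathfrak M(O_1)$ and $B_i\in\mathfrak M(O_2)$ converge weakly to $A$ and $B$, then $A_iB_i\to AB$ weakly.

We may take the nets to be homogeneous. For homogeneous $A',A''\in\mathfrak M(O_1)$ and $B',B''\in\mathfrak M(O_2)$,
$$\varphi\big((A'B')^*A_iB_i\,A''B''\big)=\pm\,\omega(A'^*A_iA'')\,\omega(B'^*B_iB''),$$
with a sign depending only on the parities. This converges to the same expression with $A,B$ in place of $A_i,B_i$. The GNS representation of $\varphi$ is faithful and normal, and the vectors associated with the products $A'B'$ are total in it. The claim follows.

For local $A$, every weak limit point $Y$ of $\tau_i(A)$ satisfies $Y\Omega=T_\infty A\Omega$. As $\Omega$ is separating, $\tau_i(A)$ has a weak limit $\tau_\infty(A)$. For $A\in\mathfrak M(O_1)$ and $B\in\mathfrak M(O_2)$, the claim gives
$$\langle A^*\Omega,B\Omega\rangle=\omega(\tau_i(A)\tau_i(B))\longrightarrow\omega(\tau_\infty(A)\tau_\infty(B))=\langle T_\infty A^*\Omega,T_\infty B\Omega\rangle.$$
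By (5), $T_\infty^*T_\infty=1$.

In both cases, the weak closure $\mathcal K$ of $\mathcal T$ consists of isometries. The weak and strong topologies agree on isometries, so $\mathcal K$ is a strongly compact metrizable monoid.

Next we use recurrence, as in [F1, Lemma 4.1]. For $T\in\mathcal K$, choose a strongly convergent subsequence $T^{k_r}$, and put $j_r=k_{r+1}-k_r\ge1$. Then
$$\|T^{j_r}\xi-\xi\|=\|T^{k_{r+1}}\xi-T^{k_r}\xi\|\to0.$$
So $T$ has dense range and is unitary. Moreover, $T^{-1}=\lim T^{j_r-1}\in\mathcal K$. Hence $\mathcal K$ is a group.

The inclusion $T\mathfrak M(O)T^*\subset\mathfrak M(O)$ holds on $\mathcal T$, and by continuity on $\mathcal K$. Applying it to $T^{-1}$ gives equality. Thus $\mathcal K\subset G_0\subset\mathcal T\subset\mathcal K$. ∎

## 5. Proof of Theorem 1

By Theorem 2, Proposition 4.1 applies under each of the three hypotheses.

### 5.1 Construction of the completions

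**Lemma 5.1.** *Let $\nu:F(L)\to F(M)$ be a unital $*$-homomorphism with $\nu^*S(M)\subset S(L)$. For $O\Subset L$, the assignment $\pi_L(A)\mapsto\pi_M(\nu A)$ extends uniquely to an isomorphism*
$$N(L;O)\to\pi_M(\nu F(L;O))''.$$

*Proof.* The nonzero vectors $\pi_\varphi(B)\Omega_\varphi$, with $\varphi\in S(M)$ and $B\in F(M)$, are total for $\pi_M$. Each generates a subrepresentation of $\pi_M\circ\nu$ that is the GNS representation of a state in $S(L)$.

By (1), each of these subrepresentations is quasi-equivalent to $\pi_L$ on $F(L;O)$. Since they span, the same holds for $\pi_M\circ\nu$. ∎

Every compact subset of $M$ lies in a region $O\Subset M$: take $I^+(P_1)\cap I^-(P_2)$ for suitable finite sets $P_1,P_2$. So the algebras $N(M;O)$ form a directed family.

A transport map $F(L)\to F(M)$ carries each $F(L;O)$ with $O\Subset L$ into some $F(M;O')$ with $O'\Subset M$. This is clear for the maps $F(\psi)$.

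For $F(\psi)^{-1}$ with $\psi:M\to L$ Cauchy, choose a Cauchy surface $\Sigma$ of $L$ contained in $\psi(M)$. Then choose $O'\Subset M$ such that $\psi(O')$ contains the compact set $J(\overline O)\cap\Sigma$. The region $O$ lies in the Cauchy development of $\psi(O')$, so the time-slice property gives the assertion.

By Lemma 5.1, each transport map $\nu$ therefore has a unique locally normal isometric extension $\nu^w:F^w(L)\to F^w(M)$. Uniqueness shows that extension respects composition. Transport maps carry cells to cells. Thus $F^w$ and $\bar F$ are functors with the time-slice property.

**The cells generate $F(M)$.** Let $D$ be a truncated multi-diamond in $M$. Its Cauchy surfaces are oriented-diffeomorphic to those of a finite union $E$ of causally disjoint double cones in $M_0$. Spacetimes with oriented-diffeomorphic Cauchy surfaces are joined by a chain of Cauchy morphisms [FV, Proposition 2.4]. So $F(M;D)$ is the image of a transport map from $F(E)$. Additivity in $M$ and in $E$ proves the assertion.

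Taking $\nu=\mathrm{id}$ shows that $\bar F(E)=F^w(E)$ for every region $E\subset M_0$. By local quasi-equivalence, we may identify $N(M_0;O)$ with $\mathfrak M(O)$.

For a cell given by data $\mathfrak c=(E,O,\nu)$, let $N_{\mathfrak c}$ be its weak closure. With $\iota:E\to M_0$ the inclusion, we have an isomorphism
$$j_{\mathfrak c}=\nu^w\circ F^w(\iota)^{-1}:\mathfrak M(O)\to N_{\mathfrak c}.$$

### 5.2 The action on cells

**Lemma 5.2.** *Let $\zeta$ be a vacuum-preserving endomorphism of $\bar F$ or $F^w$. Then $T=\rho(\zeta)$ belongs to $G_0$, and for every cell $\mathfrak c$ of every spacetime $M$,*
$$\zeta_M\circ j_{\mathfrak c}=j_{\mathfrak c}\circ\operatorname{Ad}T.\tag{5.1}$$
*In particular, $\zeta_M(N_{\mathfrak c})=N_{\mathfrak c}$.*

*Proof.* The isometry $T$ fixes $\Omega$ and commutes with $U$ by naturality.

Fix $O\Subset M_0$. The image of $F^w(O)$ in $\mathfrak M(O)$ is preserved by $\zeta_{M_0}$, and it is weakly dense because it contains $\pi(F(M_0;O))$.

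Given $A\in\mathfrak M(O)$, choose a bounded net $A_i$ in this image converging strongly to $A$. A weak limit point $Y\in\mathfrak M(O)$ of $\zeta_{M_0}(A_i)$ satisfies
$$Y\Omega=TA\Omega=\zeta_{M_0}(A)\Omega.$$
By naturality, $\zeta_{M_0}(A)\in\mathfrak M(\tilde O)$ whenever $O\Subset\tilde O\Subset M_0$. Since $\Omega$ is separating for that algebra, $\zeta_{M_0}(A)=Y\in\mathfrak M(O)$.

Thus $T\in\mathcal T=G_0$ and $\zeta_{M_0}=\operatorname{Ad}T$. Finally, $\zeta$ commutes with $\nu^w$ and with the injective map $F^w(\iota)$. This gives (5.1). ∎

### 5.3 Conclusion of the proof

**(a)** The range of $\zeta_M$ is a $C^*$-algebra containing every $N_{\mathfrak c}$, so it equals $\bar F(M)$. Hence $\zeta$ is an automorphism. By (5.1), the homomorphism $\rho:G(X)\to G_0$ is injective. It is continuous because
$$\langle B\Omega,\rho(\zeta)A\Omega\rangle=\omega(B^*\zeta_{M_0}(A)).\tag{5.2}$$

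Suppose $\zeta_i\in G(X)$ and $\rho(\zeta_i)\to T\in G_0$ strongly. Isomorphisms of von Neumann algebras preserve bounded strong-$*$ convergence. By (5.1),
$$\zeta_{i,M}(j_{\mathfrak c}A)\to j_{\mathfrak c}(TAT^*)\quad\text{strongly-}*.$$

The elements $Y\in\bar F(M)$ for which $\zeta_{i,M}(Y)$ converges strongly-$*$ to an element of $\bar F(M)$ form a $C^*$-subalgebra. This subalgebra contains every $N_{\mathfrak c}$, so it is all of $\bar F(M)$.

The limit $\zeta_M$ is a $*$-homomorphism satisfying (5.1) with $T$. The same construction for $\zeta_i^{-1}$ gives its inverse. Naturality follows from (5.1), since $\bar F(\psi)\circ j_{\mathfrak c}$ is again the map associated with a cell.

Thus $\zeta\in G(X)$, $\rho(\zeta)=T$, and $\zeta_i\to\zeta$. Therefore $\rho$ is a homeomorphism onto a closed subgroup of the compact group $G_0$.

**(b)** The cells of the spacetime $O$, embedded in $M$, generate $N(M;O)$ as a von Neumann algebra. By Lemma 5.2, $\zeta_M$ maps the weak closure of each onto itself. Normality gives $\zeta_M(N(M;O))=N(M;O)$.

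**(c)** Let $\eta\in\operatorname{End}X$. It preserves each $F(M;O)$ and each cell. Lemma 5.1 extends it to a locally normal endomorphism of $F^w$ that restricts to $\bar F$.

The state $\eta_{M_0}^*\omega$ lies in $S(M_0)$ and is Poincaré invariant. By (2), it equals $\omega$. So (a) and (b) apply to the extensions. Write $\rho(\eta)$ for their common implementer.

Since $\pi$ is faithful, $\rho(\eta)$ determines $\eta_{M_0}$. By naturality it determines $\eta$ on all cells, and hence everywhere. Extension is therefore injective.

Every state in $S(M)$ is a vector state of $\pi_M$, so convergence in $G(X)$ implies natural weak convergence. Conversely, polarization expresses $\omega(B^*\,\cdot\,)$, for $B\in F(M_0)$, as a linear combination of states in $S(M_0)$. By (5.2), natural weak convergence implies convergence of the implementers, and hence convergence in $G(X)$.

**(d)** A closed submonoid of a compact group is a compact group, by the recurrence argument of Section 4.

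Now assume (8) and (9). An endomorphism $\eta$ commutes with each $\operatorname{rce}[h]$ by naturality. Irreducibility gives
$$\rho(\eta)V(h)\rho(\eta)^*=\lambda V(h)$$
for a scalar $\lambda$. Taking vacuum expectation values shows that $\lambda=1$. Together with (9), this yields $\rho(\operatorname{End}X)=G_{\rm rce}$, which is closed in $G_{\max}$. ∎

## 6. Proof of Theorem 3

Let $n=4$, and let $\mathscr W$ be the Weyl theory of two real Klein–Gordon fields of the same positive mass. Its states are those locally quasi-equivalent to quasifree Hadamard states. By intermediate factoriality [BFV], these are exactly the locally normal states.

We use the following facts from [F1, §5.4]: this theory obeys (1)–(8), with double cones as the family in (7), and rotations of the two fields are automorphisms.

Let $(\mathrm{Sol}(M),\sigma)$ be the real symplectic space of spatially compact solutions for one field. In the representation $\pi_M$, write the Weyl operators as
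$$W(z)=e^{i\Phi(z)},\qquad z\in\mathrm{Sol}(M)\otimes\mathbb R^2.$$
Put $e_\theta=(\cos\theta,\sin\theta)$ and $\Phi_\theta(\phi)=\Phi(\phi\otimes e_\theta)$.

For $\Lambda\subset\mathbb R$ with $\Lambda+\pi=\Lambda$, let $F_\Lambda(M)\subset\mathscr W^w(M)$ be the $C^*$-algebra generated by:

- the Weyl operators;
- the unitaries $Q(\phi)=\exp i\big(\Phi_0(\phi)^2+\Phi_{\pi/2}(\phi)^2\big)$;
- the operators $f(\Phi_\theta(\phi))$, with $f\in C_0(\mathbb R)$, $\phi\neq0$ and $\theta\in\Lambda$.

The unitaries $Q(\phi)^{\pm1}$ implement the maps $g\otimes1$, where $g$ ranges over the symplectic transvections of $\mathrm{Sol}(M)$.

Spacetime morphisms act on these generators through $\mathrm{Sol}$. Hence $F_\Lambda$ is a functor with the time-slice property. Give it the trivial grading and the restrictions of the locally normal states of $\mathscr W^w$.

These states correspond bijectively to those of $\mathscr W$, with the same GNS spaces and local von Neumann algebras. The vacuum representation is faithful on $\mathscr W^w(M_0)$. So all of (1)–(8) are inherited, except possibly the $C^*$-generation statements in (1) and (7). Condition (G) follows from Section 7.

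**Lemma 6.1.** *The theory $F_\Lambda$ satisfies both generation statements.*

*Proof.* In both cases we have a cover of a spacetime $M$ by regions $D$, and the intersection graph of the cover is connected. For disconnected $M$ in (1), multi-diamonds link the components.

Let $\mathcal A$ be generated by the algebras $F_\Lambda(M;D)$. By a partition of unity, the set
$$\mathcal Y=\bigcup_D\mathrm{Sol}(D)\setminus\{0\}$$
spans $\mathrm{Sol}(M)$. Thus $\mathcal A$ contains every Weyl operator.

Join $y,y'\in\mathcal Y$ when $\sigma(y,y')\ne0$. This graph is connected. Indeed, any two nonzero vectors of a symplectic space $\mathrm{Sol}(D)$ have a common neighbour, and overlapping regions share a nonzero solution.

Any $\phi\in\mathrm{Sol}(M)$ therefore lies in the span of a finite connected set $\mathcal Y_0\subset\mathcal Y$. Choose a finite-dimensional symplectic subspace $\mathcal V$ containing $\mathcal Y_0$. By the Stone–von Neumann theorem, the operators $Q(y)$, $y\in\mathcal V$, are the images of $\exp(y^2)$ in a representation of the metaplectic group of $\mathcal V$. Here its Lie algebra is $\operatorname{Sym}^2\mathcal V$ with the Poisson bracket.

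We have
$$\{y^2,y'^2\}=4\sigma(y,y')\,yy',\qquad\{xy,y'^2\}=2\sigma(y,y')\,xy'+2\sigma(x,y')\,yy'.$$
By induction along paths, the squares of elements of $\mathcal Y_0$ generate all of $\operatorname{Sym}^2(\operatorname{span}\mathcal Y_0)$ as a Lie algebra.

The subgroup generated by the corresponding one-parameter groups is arcwise connected, and hence analytic [Y]. It therefore contains $\exp(\phi^2)$. This proves that $Q(\phi)\in\mathcal A$.

Finally, products of transvections act transitively on the nonzero vectors of $\mathrm{Sol}(M)$. Every generator $f(\Phi_\theta(\phi))$ is thus conjugate, by a unitary in $\mathcal A$, to $f(\Phi_\theta(y))$ with $y\in\mathcal Y$. So $\mathcal A=F_\Lambda(M)$. ∎

**Lemma 6.2.** *If $\theta\notin\Lambda$, $\phi\neq0$, and $f\in C_0(\mathbb R)$ is strictly positive, then $R=f(\Phi_\theta(\phi))$ does not belong to $F_\Lambda(M_0)$.*

*Proof.* Work in Fock space, and let $P$ be a polynomial in the generators and their adjoints. Conjugation by the unitary generators preserves the third family of generators. We can therefore write $P$ as a finite sum
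$$P=a+\sum_ja_ju_j+\sum_kb_k\,f_k(\Phi_{\theta_k}(\phi_k)).$$
Here $a,a_j$ are finite linear combinations of Weyl operators, the $b_k$ are bounded, and $\theta_k\in\Lambda$. Each $u_j$ is a unitary implementing $g_j\otimes1$ with $g_j\ne1$. Products of $Q$'s implementing the identity are scalars by irreducibility, so the corresponding terms have been absorbed in $a$.

Avoiding finitely many proper subspaces, choose $y\in\mathrm{Sol}(M_0)$ with
$$g_jy\neq y,\qquad\sigma(y,\phi_k)\ne0,\qquad\sigma(y,\phi)\ne0$$
for all $j,k$. Let $e\in\mathbb R^2$ be a unit vector not orthogonal to any $e_{\theta_k}$. Let $\omega_t$ be the vector state of $\xi_t=W(ty\otimes e)\Omega$.

As $t\to\infty$, we have $f_k(\Phi_{\theta_k}(\phi_k))\xi_t\to0$, because the distribution of that field is translated to infinity. Also, up to a phase,
$$\omega_t(W(w)u_j)=\big\langle\Omega,W\big(w+t(g_jy-y)\otimes e\big)u_j\Omega\big\rangle.$$
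This tends to zero, because Weyl operators tend weakly to zero along any nonconstant affine line. Thus $\omega_t(P-a)\to0$.

The function $t\mapsto\omega_t(a)$ is a trigonometric polynomial. It returns arbitrarily close to $\omega(a)$ at arbitrarily large $t$. Hence $\omega_t(P)\to\omega(a)$ along some sequence $t\to\infty$.

Since $\theta\notin\Lambda$, we may take $e\perp e_\theta$. Then $\omega_t(R)=\omega(R)$, and so
$$|\omega(R)-\omega(a)|\le\|R-P\|.$$
We may instead take $e$ not orthogonal to $e_\theta$. Then $\omega_t(R)\to0$, and so $|\omega(a)|\le\|R-P\|$.

Therefore $\|R-P\|\ge\omega(R)/2>0$ for every $P$. ∎

Now take
$$\Lambda=\pi\mathbb Q+\{0,1,2,\dots\}.$$
The rotation $r_\vartheta$ of the two fields extends to $\mathscr W^w$. It preserves the locally normal states, fixes every $Q(\phi)$, and maps $F_\Lambda$ onto $F_{\Lambda+\vartheta}$.

Since $\Lambda+1\subset\Lambda$, the rotation $r_1$ is an endomorphism of $F_\Lambda$. Irrationality of $\pi$ gives $0\in\Lambda\setminus(\Lambda+1)$. Lemma 6.2, applied to $\Lambda+1$, shows that $r_1$ is not surjective. By Theorem 1(d), hypothesis (9) fails.

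The rotations through angles in $\pi\mathbb Q$ are automorphisms. Choose such angles $\vartheta_j\to1$. Their Fock implementers converge strongly to that of $r_1$, so $r_{\vartheta_j}\to r_1$ by Theorem 1(c). The automorphism group is thus a nonclosed subset of a Hausdorff space, and is not compact. ∎

## 7. Massive free fields satisfy (G)

It suffices to treat one Klein–Gordon field of mass $m>0$, since vacuum overlaps multiply under finite tensor products. The gap is clear. For the overlap bound we use the standard method of approximate pseudodifferential diagonalization.

Put $\mu=(m^2-\Delta)^{1/2}$ and $P=v\cdot\nabla$. The field equation on $M_v$ is
$$\dot\phi=p+P\phi,\qquad\dot p=-\mu^2\phi-P^*p.$$
For complex solutions, set
$$a_\pm=\mu^{1/2}\phi\pm i\mu^{-1/2}p,\qquad Y=\mu^{1/2}P\mu^{-1/2},$$
$$K=\tfrac12(Y-Y^*),\qquad J=\tfrac12(Y+Y^*).$$
Then
$$\dot a_\pm=(\mp i\mu+K)a_\pm+Ja_\mp.\tag{7.1}$$

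Let $\mathcal P^k$ be the Fréchet space of $t$-dependent scalar pseudodifferential operators of order $k$ whose symbols are Schwartz in $(t,x)$. Then $K\in\mathcal P^1$ is formally skew-adjoint. Also $J\in\mathcal P^0$, because $P+P^*=-\operatorname{div}v$.

For $C\in\mathcal P^{-1}$, the variable $w=a_--Ca_+$ obeys
$$\dot w=(i\mu+K-CJ)w+\mathcal E(C)a_+,\tag{7.2}$$
where
$$\mathcal E(C)=J-\dot C+i(\mu C+C\mu)+[K,C]-CJC.$$

Define
$$C_0=0,\qquad C_{j+1}=C_j+\tfrac i2\mu^{-1}\mathcal E(C_j).$$
By induction, $\mathcal E(C_j)\in\mathcal P^{-j}$. Indeed, the change in the anticommutator term cancels $\mathcal E(C_j)$ modulo $\mathcal P^{-j-1}$, and all other changes lie in $\mathcal P^{-j-1}$.

The operators $C_j$ and $\mathcal E(C_j)$ vanish outside the time support of $v$. They depend continuously on $v$ in the Schwartz topology and vanish at $v=0$.

Fix $j>d/2$. The symbol of $\mathcal E(C_j)(t)$ is then square integrable, and
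$$\int\|\mathcal E(C_j)(t)\|_{\rm HS}\,dt\to0\qquad(v\to0).$$
The generators of (7.1) and of the homogeneous part of (7.2) are skew-adjoint up to bounded terms with integrable norm. Their $L^2$ propagators are therefore uniformly bounded for $v$ near $0$.

Consider solutions with $a_-=0$ in the far past. The Bogoliubov coefficient $Z$ maps their initial value of $a_+$ to their final value of $a_-$. Since $w=a_-$ outside the time support of $v$, Duhamel's formula for (7.2) gives
$$\|Z\|_{\rm HS}\le\text{const}\int\|\mathcal E(C_j)(t)\|_{\rm HS}\,dt\to0.$$

By Shale's theorem [Sh], the Hilbert–Schmidt property implies that $\operatorname{rce}[v]$ has a unitary implementer $V$. Its vacuum overlap is
$$|\langle\Omega,V\Omega\rangle|=\det(1+Z^*Z)^{-1/4}\ge e^{-\|Z\|_{\rm HS}^2/4}.$$
This tends to $1$ as $v\to0$, which proves (G). ∎
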